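\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\br}{\mathbf r}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathfrak R}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
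\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ind}{ind}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Idempotents in twisted graded Hecke algebras]{Nilpotent orbits and idempotents \\
in twisted graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Moussaoui and Solleveld classified the irreducible representations of the twisted
graded Hecke algebra $\HH$ attached to a cuspidal (quasi-)support of a possibly disconnected
complex reductive group. We give a short proof of their theorem. The nilpotent orbits define
a chain of idempotent ideals in $\HH$, and the parameters are read off from the associated
corner algebras. One argument covers all groups, both kinds of support and all values of the
deformation parameter. It does not use Lusztig's classification for connected groups, and it
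involves no intertwining operators or computations with 2-cocycles. It also shows that every
standard module has a unique irreducible quotient, even when the deformation parameter is zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Lusztig \cite{Lus3,Lus4,Lus5} attached graded Hecke algebras to cuspidal local systems in
connected complex reductive groups, and classified their simple modules. The groups which arise
from Langlands parameters are often disconnected. For that reason Aubert, Moussaoui and
Solleveld \cite{AMS2} extended the algebras and the classification to arbitrary complex
reductive groups. The purpose of this paper is to prove their classification by a more direct
method.

Let $G$ be a complex reductive group with Lie algebra $\mf g$. Let $L$ be a Levi subgroup of
$G^\circ$ and put $T = Z(L)^\circ$, $\mf t = \Lie (T)$. We consider triples
$\tau = (M,\cC,\cL)$, where $M$ is either $L$ or $Z_G (T)$, $\cC$ is a nilpotent $M$-orbit in
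$\Lie (L)$, and $\cL$ is an irreducible $M$-equivariant local system on $\cC$ whose
$L$-equivariant constituents are cuspidal. Such a triple is a \emph{cuspidal support} if
$M = L$ and a \emph{cuspidal quasi-support} if $M = Z_G (T)$. We fix one of the two notions,
call it a \emph{support}, and write $\Psi$ for the corresponding support map from \cite{AMS1}.
The twisted graded Hecke algebra $\HH = \HH (G,\tau)$ contains a central indeterminate $\br$.
For $r \in \C$, let $\Irr_r (\HH)$ be the set of classes of irreducible modules on which $\br$
acts as $r$.

A \emph{parameter} (for this $r$) is a triple $(y,\sigma,\rho)$ with $y \in \mf g$ nilpotent,
$\sigma \in \mf g$ semisimple, $[\sigma,y] = 2ry$ and $\rho \in \Irr (\pi_0 (Z_G (\sigma,y)))$.
Choose an $\mf{sl}_2$-triple through $y$ whose neutral element $h$ commutes with $\sigma$, and
put $\sigma_0 = \sigma - rh$. Then $\pi_0 (Z_G (\sigma,y)) = \pi_0 (Z_G (\sigma_0,y))$. We call
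the parameter \emph{relevant} if $\Psi_{Z_G (\sigma_0)}(y,\rho)$ is $G$-conjugate to $\tau$.
Every parameter gives an $\HH$-module $E_{y,\sigma,r,\rho}$, defined with equivariant homology.
The following contains Theorems 1 and 3 of \cite{AMS2}.

\begin{thmintro}\label{thm:main}
Fix $r \in \C$.
\enuma{
\item The module $E_{y,\sigma,r,\rho}$ is nonzero if and only if $(y,\sigma,\rho)$ is relevant.
In that case it has a unique irreducible quotient $M_{y,\sigma,r,\rho}$, whose multiplicity in
$E_{y,\sigma,r,\rho}$ is one.
\item The map $(y,\sigma,\rho) \mapsto M_{y,\sigma,r,\rho}$ is a bijection from the set of
$G$-conjugacy classes of relevant parameters to $\Irr_r (\HH)$.
\item There are canonical bijections between $\Irr_r (\HH)$ and each of these sets:
\begin{itemize}
\item the $G$-orbits of pairs $(x,\rho)$, where $x = x_S + x_N \in \mf g$ (Jordan
decomposition), $\rho \in \Irr (\pi_0 (Z_G (x)))$ and $\Psi_{Z_G (x_S)}(x_N,\rho)$ is
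$G$-conjugate to $\tau$;
\item the triples $(\sigma_0,\cC',\cF)$ modulo conjugation by $N_G (M)/M$, where
$\sigma_0 \in \mf t$, $\cC'$ is a nilpotent $Z_G (\sigma_0)$-orbit and $\cF$ is an irreducible
equivariant local system on $\cC'$ such that $\Psi_{Z_G (\sigma_0)}(\cC',\cF)$ is the
$Z_G (\sigma_0)$-conjugacy class of $\tau$.
\end{itemize}
}
\end{thmintro}

The last set is formulated as in \cite[Corollary 3.23]{AMS2}.

The proof in \cite{AMS2} starts from the classification for $G^\circ$. For $r \neq 0$ that
rests on the analysis of perverse sheaves on the spaces $\{x \in \mf g : [\sigma,x] = 2rx\}$ in
\cite{Lus4,Lus5}, while $r = 0$ is treated separately. The step to $G$ uses Clifford theory,
for which one must construct intertwining operators and match the 2-cocycles of the modules
with those of the component groups. A further reduction handles quasi-supports. The later
geometric treatment in \cite{Sol2} builds on this classification.

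We need none of these steps. The algebra $\HH$ is the Ext-algebra of a perverse sheaf $K$ on the
nilpotent cone. Each nilpotent orbit $\Ad (G) y$ gives an idempotent $e \in \HH$, the
projection onto the simple summands of $K$ attached to that orbit. Parity vanishing shows that
dividing by the idempotents of the smaller orbits amounts to removing those orbits from the
cone. After that our orbit is closed, and the corner algebra of $e$ is visibly
\[
\big( \C [\Lie (R) \oplus \C] \otimes \End (V) \big)^R .
\]
Here $R$ is the reductive centralizer of $y$, and $V$ is a representation of $\pi_0 (R)$. The
simple modules of this algebra are indexed by $r$, a semisimple $\sigma_0 \in \Lie (R)$ and a
constituent $\rho$ of $V$ restricted to $\pi_0 (Z_R (\sigma_0))$. These are the relevant
parameters. What we import about connected groups is collected in Theorem \ref{thm:conn}. It
concerns only the sheaf $K$, and contains no information about simple $\HH$-modules.

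The idea of filtering an Ext-algebra by orbits is due to Kato \cite{Kat}. McNamara \cite{McN}
replaced Kato's purity arguments by the parity arguments of \cite{JMW}, and Lemma
\ref{lem:parity}.a and Proposition \ref{prop:corner} are modelled on these works. Kato and
McNamara study graded modules, for connected groups and connected stabilizers respectively.
Our contribution is to apply the filtration to ungraded modules and disconnected groups, and to
obtain Theorem \ref{thm:main} from it. Classifying simple modules through a chain of idempotent
ideals is familiar from the theory of affine cellular algebras \cite{KoXi}. The spaces
$e M_{y,\sigma,r,\rho}$ are the lowest $W$-types of \cite{BaMo,Ciu}. In those papers they are
found after the classification, whereas here they produce it.

In Section \ref{sec:algebra} we identify $\HH$ with an Ext-algebra. Theorem \ref{thm:main} is
proved in Paragraphs \ref{par:standard}--\ref{par:param}. Paragraph \ref{par:zero}, which is not
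needed for the proof, checks that for $r = 0$ our irreducible modules are the ones written down
in \cite{AMS2}. The criteria for temperedness and discrete series in \cite{AMS2} are separate
results, which we do not reprove.

\section{The twisted graded Hecke algebra of a cuspidal (quasi-)support}
\label{sec:algebra}

We work in the equivariant derived categories of \cite{BeLu}, with complex coefficients, and
write $\Hom_H^* (\cF,\cF') = \bigoplus_n \Hom_{D^b_H}(\cF,\cF'[n])$. For every algebraic
group $H$
\begin{equation}\label{eq:inv}
\Hom_H^* (\cF,\cF') = \Hom_{H^\circ}^* (\cF,\cF')^{H / H^\circ} .
\end{equation}
The group $\tG = G \times \C^\times$ acts on $\mf g$ and on its nilpotent cone $\mf g_N$ by
$(g,\lambda) x = \lambda^{-2} \Ad (g) x$. On $\mf g_N$ the groups $G$ and $\tG$ have the same
orbits and the same simple equivariant perverse sheaves $\IC (y,\eta)$, where
$\eta \in \Irr (\pi_0 (Z_G (y)))$. A complex is \emph{even} if its stalks and costalks have no
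cohomology in odd degrees.

Choose a parabolic subgroup $LU$ of $G^\circ$ with unipotent radical $U$, and put $P = MU$ and
$\mf u = \Lie (U)$. Pulling back $\cL$ gives a $\tG$-equivariant local system $\dot\cL$ on
\[
\dot{\mf g} = \{ (x,gP) \in \mf g \times G/P : \Ad (g^{-1}) x \in \cC + \mf t + \mf u \} .
\]
Let $\dot{\mf g}_N$ be the part of $\dot{\mf g}$ over $\mf g_N$, a smooth variety of even
dimension. We put
\[
K_{\mf g} = (\pr_1)_! \dot\cL , \qquad K = K_\tau = K_{\mf g} |_{\mf g_N} [\dim \dot{\mf g}_N] .
\]
The elements of $\cC$ are distinguished in $\Lie (L)$ \cite[Proposition 2.8]{Lus1}, and $M$
centralizes $T$. Hence, as in \cite[Proposition 4.2]{Lus3},
\[
H^*_{\tG}(\dot{\mf g}_N) = H^*_{M \times \C^\times}(\cC) = S(\mf t^*) \otimes \C [\br] =: \bA ,
\]
with generators in degree 2. The cup product gives a homomorphism $\bA \to \End^*_{\tG}(K)$.

We recall from \cite{AMS1} what is needed to define $\Psi$ and $\HH$. (As usual
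\cite[2.2]{Lus3}, we transfer it from the group to the Lie algebra.) The support map is
characterized by
\begin{equation}\label{eq:Psi}
\Psi_G (y,\eta) = [\tau]_G \quad \Longleftrightarrow \quad
\IC (y,\eta) \text{ is a direct summand of } K_\tau ,
\end{equation}
for any choice of $U$ \cite[Theorems 4.7 and 5.5]{AMS1}. The group $W = N_G (\tau) / M$ is the
semidirect product of the Weyl group $W^\circ = N_{G^\circ}(L) / L$ and the stabilizer $\cR$ of
$P$. By \cite[Proposition 4.5 and Lemma 5.4]{AMS1}, $\End_G (K_{\mf g})$ is a twisted group
algebra $\C [W,\natural]$, with basis $\{N_w\}$. For $w \in W^\circ$, $N_w$ is Lusztig's
operator. For $\gamma \in \cR$, $N_\gamma$ is induced by a lift to $\dot\cL$ of the automorphism
$(x,gP) \mapsto (x,g \gamma^{-1} P)$ of $\dot{\mf g}$.

The algebra $\HH = \HH (G,\tau)$ of \cite{AMS2} is generated by the algebras $\C [W,\natural]$
and $\bA$, subject to the centrality of $\br$ and
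\begin{equation}\label{eq:rel}
N_{s_i} \xi - {}^{s_i}\xi N_{s_i} = c_i \br (\xi - {}^{s_i}\xi) / \alpha_i , \qquad
N_\gamma \xi N_\gamma^{-1} = {}^\gamma \xi \qquad (\xi \in \bA ,\, \gamma \in \cR) .
\end{equation}
Here the $\alpha_i$ are the simple roots of $(G^\circ,T)$, with reflections $s_i$, and the $c_i$
are the integers defined in \cite[\S 2]{Lus3}. The relations show that
$\HH = \bA \cdot \C [W,\natural]$.

\begin{thm}\label{thm:conn}
Suppose that $G$ is connected.
\enuma{
\item The complex $K_\tau$, and a shift of $K_{\mf g}$, are semisimple perverse sheaves which
depend only on the conjugacy class of $\tau$, and $(\pr_1)_! \dot\cL = (\pr_1)_* \dot\cL$.
Every $\IC (y,\eta)$ is a summand of $K_\tau$ for exactly one conjugacy class of $\tau$.
\item The complex $K_\tau$ is even.
\item If $\tau'$ is not conjugate to $\tau$, then $\Hom^*_{\tG}(K_{\tau'},K_\tau) = 0$.
\item The actions of $\bA$ and $\C [W] = \End_G (K_{\mf g})$ on $K$ define an isomorphism of
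graded algebras $\HH = \bA \otimes \C [W] \to \End^*_{\tG}(K)$.
}
\end{thm}

For (a) see \cite[Theorems 6.5 and 9.2]{Lus1} and \cite[\S 2--3]{Lus3}, and for (b) see
\cite[Theorem 24.8]{Lus2} and \cite[Proposition 8.6]{Lus3}. Part (c) with $G$ in place of $\tG$
is \cite[Theorem 3.5]{RiRu}; for the complex setting see also \cite[Theorem 1.4]{Gun}. The
spectral sequence $H^*_{\C^\times}(\mathrm{pt}) \otimes \Hom_G^* \Rightarrow \Hom^*_{\tG}$
extends it to $\tG$. Part (d) is \cite[Corollary 6.4]{Lus3} together with
\cite[Theorem 8.11]{Lus4}.

From now on $G$ may be disconnected. Part (c) of the next result was deduced from \cite{AMS2} in
\cite[Theorem 2.2]{Sol1}. We obtain it by taking invariants.

\begin{prop}\label{prop:ext}
\enuma{
\item The complex $K$ is a semisimple perverse sheaf. Both $K$ and all $\IC (y,\eta)$ are even.
\item For every semisimple $\tG$-equivariant perverse sheaf $\cS$ on $\mf g_N$, composition is
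a bijection $\bA \otimes \Hom_{\tG}(\cS,K) \to \Hom^*_{\tG}(\cS,K)$.
\item The actions of $\bA$ and $\C [W,\natural]$ on $K$ define an isomorphism
$\HH \to \End^*_{\tG}(K)$.
}
\end{prop}
\begin{proof}
Decompose $G/P$ into connected components and $\cL$ into irreducible $L$-equivariant local
systems. This gives $\tG^\circ$-equivariant decompositions
$K_{\mf g} = \bigoplus_j K_{\mf g,j}$ and $K = \bigoplus_j K_j$, where the $j$-th summand is the
complex attached to a cuspidal support of $G^\circ$. These supports are all $G$-conjugate. The
algebra $\bA$ and the $N_w$ with $w \in W^\circ$ act on each $K_j$ as in Theorem
\ref{thm:conn}.d.

(a) This follows from Theorem \ref{thm:conn}.a--b. For semisimplicity, average a
$G^\circ$-equivariant projection onto a subobject over $G / G^\circ$.

(b) Let $\cS^\circ$ be a simple $\tG^\circ$-equivariant perverse sheaf and consider
\[
\bA \otimes \Hom_{\tG^\circ}(\cS^\circ,K_j) \to \Hom^*_{\tG^\circ}(\cS^\circ,K_j) .
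\]
If $\cS^\circ$ is a summand of $K_j$, this is bijective by Theorem \ref{thm:conn}.d. Otherwise
both sides vanish, by Theorem \ref{thm:conn}.a,c. Summing, we get (b) with $\tG^\circ$ in place
of $\tG$. Since $\bA$ acts on $K$ by $\tG$-equivariant morphisms, we may take
$G/G^\circ$-invariants and apply \eqref{eq:inv}.

(c) The first relation in \eqref{eq:rel} holds on each $K_j$, hence on $K$ by \eqref{eq:inv}.
The second holds because $N_\gamma$ comes from an automorphism of $\dot{\mf g}_N$ which acts on
$H^*_{\tG}(\dot{\mf g}_N) = \bA$ as $\gamma$. So we have a homomorphism
$\HH \to \End^*_{\tG}(K)$. By (b) it is bijective as soon as the restriction
$\End_G (K_{\mf g}) \to \End_G (K)$ is so. By \eqref{eq:inv} it suffices to consider the maps
\[
\Hom_{G^\circ}(K_{\mf g,j},K_{\mf g,j'}) \to \Hom_{G^\circ}(K_j,K_{j'}) .
\]
If the two supports are $G^\circ$-conjugate, this is bijective by Theorem \ref{thm:conn}.d. If
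not, the target is zero. Then the source is zero too, because by Theorem \ref{thm:conn}.d no
simple summand of $K_{\mf g,j}$ restricts to zero on $\mf g_N$.
\end{proof}

We identify $\HH$ with $\End^*_{\tG}(K)$. The cocycle $\natural$ plays no further role in the
proof.

\section{Representations of twisted graded Hecke algebras}
\label{sec:reps}

\subsection{Standard modules} \
\label{par:standard}

Fix $y \in \mf g_N$ and a homomorphism $\gamma_y : \SL_2 (\C) \to G^\circ$ belonging to an
$\mf{sl}_2$-triple through $y$, with neutral element $h$. Let $R$ be the centralizer in $G$ of
the image of $\gamma_y$, and let $\widetilde Z$ be the stabilizer of $y$ in $\tG$. The map
$(g,\lambda) \mapsto (g \gamma_y (\mathrm{diag}(\lambda,\lambda^{-1})),\lambda)$ identifies
$R \times \C^\times$ with a Levi factor of $\widetilde Z$. Its differential is
$(\sigma_0,r) \mapsto (\sigma_0 + rh,r) = (\sigma,r)$. We put
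\[
A = \pi_0 (R) = \pi_0 (Z_G (y)) = \pi_0 (\widetilde Z), \qquad
S = H^*_{\widetilde Z^\circ}(\mathrm{pt}) = \C [\Lie (R)]^{R^\circ} \otimes \C [\br] .
\]
The characters $s$ of $S$ are the $R^\circ$-orbits of pairs $(\sigma_0,r)$ with
$\sigma_0 \in \Lie (R)$ semisimple. Since $Z_{R^\circ}(\sigma_0)$ is connected, the stabilizer
of $s$ in $A$ is $\pi_0 (Z_R (\sigma_0))$. Now $Z_R (\sigma_0)$ is a Levi factor of both
$Z_G (\sigma,y)$ and $Z_G (\sigma_0,y)$, so this stabilizer is
\[
A_s = \pi_0 (Z_G (\sigma,y)) = \pi_0 (Z_G (\sigma_0,y)) .
\]
Semisimple conjugacy classes in $\Lie (\widetilde Z)$ correspond bijectively to those in the
Lie algebra of a Levi factor. Therefore, for fixed $r$:
\begin{equation}\label{eq:param}
\parbox{0.85\textwidth}{the $G$-classes of parameters with nilpotent element in $\Ad (G) y$
correspond bijectively to the $A$-orbits of pairs $(s,\rho)$ with $\br (s) = r$ and
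$\rho \in \Irr (A_s)$.}
\end{equation}

Let $i : \cO \to \mf g_N$ be the inclusion of the orbit of $y$. Taking the stalk at $y$ is an
equivalence $D^b_{\tG}(\cO) \cong D^b_{\widetilde Z}(\mathrm{pt})$. For $\cF$ in this category,
$\Gamma (\cF) := H^*_{\widetilde Z^\circ}(\cF_y)$ is a graded $S$-module with a compatible
action of $A$. A representation $\eta$ of $A$ gives a local system $\cF_\eta$ on $\cO$, and by
\eqref{eq:inv}
\begin{equation}\label{eq:orbit}
\Gamma (\cF_\eta) = S \otimes \eta , \qquad
\Hom^*_{\tG}(\cF_\eta,\cF) = \Hom_A (\eta,\Gamma (\cF)) .
\end{equation}
As $S$ lives in even degrees, there are no morphisms of odd degree between local systems on
$\cO$. So the truncation triangles of an even complex on $\cO$ split, and the complex is a
direct sum of even shifts of local systems. Nilpotent orbits have even dimension, so this
applies to $i^* \cS$ and $i^! \cS$ for every even complex $\cS$ on $\mf g_N$.

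Let $\cP_y \subset G/P$ be the fibre of $\pr_1 : \dot{\mf g}_N \to \mf g_N$ over $y$, and put
\[
\bE_y = \Gamma (i^! K) .
\]
The algebra $\HH$ acts on $\bE_y$, commuting with $S$ and $A$. Since $\dot{\mf g}_N$ is smooth
and $(\pr_1)_! \dot\cL = (\pr_1)_* \dot\cL$, base change identifies $\bE_y$ with the equivariant
Borel--Moore homology $H_*^{\widetilde Z^\circ}(\cP_y,\dot\cL)$. Here $\bA$ acts by the cap
product, and $N_w$ acts through $K$, which is the transpose of the action of $N_w^{-1}$ through
the Verdier dual of $K$. Thus $\bE_y$ is the module of \cite[\S 8]{Lus3} and
\cite[\S 3.1]{AMS2}. The splitting of $i^! K$ yields an $A$-equivariant isomorphism of
$S$-modules
\begin{equation}\label{eq:free}
\bE_y \cong S \otimes H_* (\cP_y,\dot\cL) .
\end{equation}
The standard modules are
\[
E_{y,\sigma,r} = \C_s \otimes_S \bE_y , \qquad
E_{y,\sigma,r,\rho} = \Hom_{A_s}(\rho,E_{y,\sigma,r}) .
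\]
They have finite dimension, $\br$ acts on them as $r$, and up to isomorphism they depend only on
the $G$-class of the parameter.

\subsection{The idempotents of the nilpotent orbits} \
\label{par:idem}

Number the nilpotent orbits $\cO_1,\ldots,\cO_n$ so that their dimensions are nondecreasing. Then
$X_k = \cO_k \cup \cdots \cup \cO_n$ is open in $\mf g_N$, and $\cO_k$ is closed in $X_k$. We put
\[
\HH_k = \End^*_{\tG}(K |_{X_k}) ,
\]
so $\HH_1 = \HH$ and $\HH_{n+1} = 0$. Write $K = \bigoplus_k K_{(k)}$, where $K_{(k)}$ is the sum
of the simple summands with support $\overline{\cO_k}$. The projections $e_k \in \HH$ onto the
$K_{(k)}$ are orthogonal idempotents with sum 1.

Now fix $k$, take $y \in \cO = \cO_k$ and abbreviate $e = e_k$. We regard $i$ as a closed
embedding $\cO \to X_k$. There is a representation $V$ of $A$, possibly zero, with
\begin{equation}\label{eq:V}
K_{(k)} |_{X_k} = i_* \cF_V [\dim \cO] .
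\end{equation}
By \eqref{eq:Psi} its irreducible constituents are the $\eta$ with $\Psi_G (y,\eta) = [\tau]_G$.

\begin{lem}\label{lem:parity}
\enuma{
\item For every even $\cS \in D^b_{\tG}(\mf g_N)$ there is an exact sequence
\[
0 \to \Hom^*_{\tG}(\cS |_{X_k}, i_* i^! K) \to \Hom^*_{\tG}(\cS |_{X_k},K |_{X_k}) \to
\Hom^*_{\tG}(\cS |_{X_{k+1}},K |_{X_{k+1}}) \to 0 .
\]
\item The $A$-representations $H_* (\cP_y,\dot\cL)$ and $V$ have the same irreducible
constituents.
}
\end{lem}
\begin{proof}
(a) The three terms form a long exact sequence. The first equals $\Hom^*_{\tG}(i^* \cS,i^! K)$,
which lives in even degrees by \eqref{eq:orbit} and the splitting of even complexes. By
descending induction on $k$ the other two live in even degrees as well. So the connecting maps
vanish.

(b) By \eqref{eq:V}, $V$ is a summand of $H_* (\cP_y,\dot\cL)$. Conversely, let $\eta$ be a
constituent of $H_* (\cP_y,\dot\cL)$ and put $\cS = \IC (y,\eta)$. Then
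$\cS |_{X_k} = i_* \cF_\eta [\dim \cO]$, so by adjunction, \eqref{eq:orbit} and \eqref{eq:free}
\[
\Hom^*_{\tG}(\cS |_{X_k},K |_{X_k}) \cong \Hom_A (\eta,\bE_y) \neq 0 .
\]
By (a), applied to the indices below $k$, this is a quotient of $\Hom^*_{\tG}(\cS,K)$. Now
Proposition \ref{prop:ext}.b shows that $\Hom_{\tG}(\cS,K) \neq 0$, so $\eta$ occurs in $V$.
\end{proof}

\begin{prop}\label{prop:corner}
\enuma{
\item Restriction to $X_k$ induces an isomorphism from $\HH / (e_1,\ldots,e_{k-1})$ to $\HH_k$.
\item The algebra $e \HH_k e$ equals $B := (S \otimes \End (V))^A$.
\item The action of $\HH$ on $\bE_y$ factors through $\HH_k$. We have $e \bE_y = S \otimes V$,
with the natural action of $B$, and $\bE_y = \HH_k \, e \bE_y$.
}
\end{prop}
\begin{proof}
The functor $i^!$ factors through restriction to $X_k$. So part (b), and all of (c) except its
last equality, follow from \eqref{eq:V} and \eqref{eq:orbit}.

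The complex $i^! K$ is a sum of shifts of local systems $\cF_\eta$ with $\eta$ irreducible. By
Lemma \ref{lem:parity}.b all these $\eta$ occur in $V$. In view of \eqref{eq:V} this means:
\begin{equation}\label{eq:key}
i_* i^! K \text{ is a direct summand of a finite sum of shifts of } K_{(k)} |_{X_k} .
\end{equation}
By Lemma \ref{lem:parity}.a the map $\HH_k \to \HH_{k+1}$ is surjective, and every homogeneous
element of its kernel factors through a shift of $i_* i^! K$. By \eqref{eq:key} such an element
lies in $\HH_k e \HH_k$. Conversely $e$ vanishes on $X_{k+1}$. Hence
$\HH_{k+1} = \HH_k / \HH_k e \HH_k$, and (a) follows by induction.

By \eqref{eq:key} there are also finitely many graded morphisms
$\phi_l : K_{(k)} |_{X_k} \to i_* i^! K$ whose sum is a split epimorphism. Their compositions
with $i_* i^! K \to K |_{X_k}$ are elements $h_l \in \HH_k e$ with $i^! h_l = i^! \phi_l$.
Applying $\Gamma \circ i^!$ gives $\bE_y = \sum_l h_l \, e \bE_y$.
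\end{proof}

\subsection{Cuspidal supports and centralizers} \
\label{par:support}

The next lemma expresses relevance in terms of $V$. It is a form of the compatibility of the
generalized Springer correspondence with restriction, compare \cite[\S 8]{Lus1} and
\cite[Proposition 3.7]{AMS2}.

We will use the localization theorem, see \cite[Theorem 6.2]{GKM} and \cite[\S 4]{Lus4}. Let a
torus $D$ act on a variety $X$ with an equivariant local system. Then the push-forward
$H_*^D (X^D) \to H_*^D (X)$, with coefficients in that local system, becomes bijective after
localization at any point of $\Lie (D)$ that does not lie in the Lie algebra of a proper
subtorus.

\begin{lem}\label{lem:relevant}
A parameter $(y,\sigma,\rho)$ is relevant if and only if $\rho$ occurs in $V |_{A_s}$.
\end{lem}
\begin{proof}
Put $Q = Z_G (\sigma_0)$ and let $D \subset R$ be the smallest torus with
$\sigma_0 \in \Lie (D)$. It is central in $Q$. The set $\Sigma = \Ad (G) \sigma_0 \cap \mf t$ is
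finite. For $\sigma' \in \Sigma$ choose $g \in G$ with $\Ad (g^{-1}) \sigma_0 = \sigma'$. Then
$g M g^{-1} \subset Q$, and $g \tau g^{-1}$ is a support for $Q$. Conversely, if a conjugate
$g \tau g^{-1}$ is a support for $Q$, then $g L g^{-1}$ centralizes $\sigma_0$, so
$\Ad (g^{-1}) \sigma_0 \in \Sigma$. Thus up to $Q$-conjugacy we obtain all supports for $Q$ that
are $G$-conjugate to $\tau$.

Let $\cP_y^{\sigma'}$ be the analogue of $\cP_y$ for $Q$, $g \tau g^{-1}$ and
$Q \cap g P g^{-1}$. The map $q (Q \cap g P g^{-1}) \mapsto q g P$ identifies it, together with
its local system, with $\cP_y \cap Q g P / P$. We claim that
\begin{equation}\label{eq:fixed}
\cP_y^D = \bigsqcup\nolimits_{\sigma' \in \Sigma} \cP_y^{\sigma'} .
\end{equation}
The orbits $Q g P / P$ are projective and fixed pointwise by $D$. They are disjoint, because for
every point $g' P$ of such an orbit $\Ad (g'^{-1}) \sigma_0 \in \sigma' + \mf u$. Now let
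$g' P \in \cP_y^D$. After multiplying $g'$ by an element of $U$ we may assume that
$g'^{-1} D g' \subset L$. The semisimple element $\Ad (g'^{-1}) \sigma_0 \in \Lie (L)$ commutes
with $\Ad (g'^{-1}) y \in \cC + \mf u$, and hence with its component in $\cC$. That component is
distinguished, so $\Ad (g'^{-1}) \sigma_0 \in \mf t$. This proves \eqref{eq:fixed}.

Since $i^! K$ splits, $H_*^D (\cP_y,\dot\cL) = H_D^* (\mathrm{pt}) \otimes_S \bE_y$. Specialize
this at $\sigma_0$ and apply the localization theorem. As $Z_R (\sigma_0)$ centralizes $D$, we
obtain isomorphisms of $A_s$-representations
\begin{equation}\label{eq:loc}
H_* (\cP_y,\dot\cL) \cong E_{y,\sigma_0,0} \cong
\C_{\sigma_0} \otimes_{H_D^* (\mathrm{pt})} H_*^D (\cP_y^D,\dot\cL) =
\bigoplus\nolimits_{\sigma' \in \Sigma} H_* (\cP_y^{\sigma'},\dot\cL) ,
\end{equation}
the first of which comes from \eqref{eq:free}. By Lemma \ref{lem:parity}.b, $\rho$ occurs on the
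left if and only if it occurs in $V$. By the same lemma for $Q$, where
$\pi_0 (Z_Q (y)) = A_s$, it occurs in the summand of $\sigma'$ if and only if
$\Psi_Q (y,\rho) = [g \tau g^{-1}]_Q$.
\end{proof}

\subsection{Parametrization of irreducible representations} \
\label{par:param}

The rest of the proof is algebra. The next two lemmas are well known; for the second see
\cite[\S 6.2]{Gre}.

\begin{lem}\label{lem:B}
Let $B$ act on $Y_{s,\rho} = \Hom_{A_s}(\rho,V)$ by evaluation at $s$. Then
$(s,\rho) \mapsto Y_{s,\rho}$ is a bijection from the set of $A$-orbits of pairs with
$Y_{s,\rho} \neq 0$ to $\Irr (B)$.
\end{lem}
\begin{proof}
Evaluation $B \to \End_{A_s}(V)$ is surjective. Indeed, take $f \in S$ equal to 1 at $s$ and to
0 at the other points of $As$, and average $f \otimes \phi$ over $A$, for
$\phi \in \End_{A_s}(V)$. So for fixed $s$ the nonzero $Y_{s,\rho}$ are the simple modules of
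this quotient of $B$. Conjugate pairs give isomorphic modules, and $S^A$ separates the orbits
$As$.

The algebra $B$ is a finite module over the finitely generated central algebra $S^A$. Hence a
simple $B$-module $Y$ is annihilated by a maximal ideal $\mf m$ of $S^A$, which corresponds to
an orbit $As$. Let $I \subset S$ be the ideal of that orbit. Some power of $I$ lies in
$\mf m S$. So some power of the kernel $(I \otimes \End (V))^A$ of the evaluation at $s$ lies in
$(\mf m S \otimes \End (V))^A = \mf m B$. As $Y$ is simple, this kernel annihilates $Y$.
\end{proof}

\begin{lem}\label{lem:idem}
Let $e$ be an idempotent in an algebra $\Lambda$.
\enuma{
\item Let $E$ be a $\Lambda$-module such that $E = \Lambda e E$ and $eE$ is a simple
$e \Lambda e$-module. Then $E$ has a unique maximal proper submodule $N$, and $eN = 0$.
\item If $X$ is a simple $\Lambda$-module with $eX \neq 0$, then $eX$ is a simple
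$e \Lambda e$-module, and it determines $X$ up to isomorphism.
}
\end{lem}
\begin{proof}
(a) A proper submodule $N'$ does not contain $eE$, so $eN' = 0$. Hence the sum of all proper
submodules is annihilated by $e$, and is proper.

(b) For $0 \neq x \in eX$ we have $e \Lambda e x = e \Lambda x = eX$. The module $X$ is a
quotient of $\Lambda e \otimes_{e \Lambda e} eX$, which by (a) has only one simple quotient.
\end{proof}

We can now prove parts (a) and (b) of Theorem \ref{thm:main}, in a slightly more precise form.

\begin{thm}\label{thm:class}
Let $(y,\sigma,\rho)$ be a parameter with $y \in \cO_k$.
\enuma{
\item The module $E_{y,\sigma,r,\rho}$ is nonzero if and only if the parameter is relevant. Then
it has a unique irreducible quotient $M_{y,\sigma,r,\rho}$, and
$e_k M_{y,\sigma,r,\rho} = \Hom_{A_s}(\rho,V)$.
\item This quotient has multiplicity one. All other irreducible constituents of
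$E_{y,\sigma,r,\rho}$ are annihilated by $e_1,\ldots,e_k$.
\item Every element of $\Irr_r (\HH)$ is of the form $M_{y,\sigma,r,\rho}$, for a relevant
parameter which is unique up to $G$-conjugacy.
}
\end{thm}
\begin{proof}
(a), (b) By Proposition \ref{prop:corner}.c the action map
$\HH_k \otimes_\C e E_{y,\sigma,r} \to E_{y,\sigma,r}$ is surjective, and
$e E_{y,\sigma,r} = V$. Apply the exact functor $\Hom_{A_s}(\rho,\cdot)$. We find that the
$\HH_k$-module $E_{y,\sigma,r,\rho}$ is generated by
\[
e E_{y,\sigma,r,\rho} = Y_{s,\rho} .
\]
By Lemma \ref{lem:relevant} this space is nonzero precisely for relevant parameters, and then it
is a simple $e \HH_k e$-module by Lemma \ref{lem:B}. Lemma \ref{lem:idem}.a provides a unique
irreducible quotient, with kernel annihilated by $e$. Since $e$ does not annihilate the
quotient, its multiplicity is one. The idempotents $e_1,\ldots,e_{k-1}$ vanish in $\HH_k$.

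(c) Let $X \in \Irr_r (\HH)$. As $\sum_k e_k = 1$, there is a smallest $k$ with $e_k X \neq 0$.
By Proposition \ref{prop:corner}.a, $X$ is an $\HH_k$-module. Fix $y \in \cO_k$. By Lemmas
\ref{lem:idem}.b and \ref{lem:B} we have $e_k X \cong Y_{s,\rho}$ for a pair $(s,\rho)$ with
$\br (s) = r$. The corresponding parameter is relevant by Lemma \ref{lem:relevant}, and
$X \cong M_{y,\sigma,r,\rho}$ by (a) and Lemma \ref{lem:idem}.b.

Conversely, from $M_{y,\sigma,r,\rho}$ we recover the orbit of $y$ as the first $\cO_k$ whose
idempotent acts nontrivially. Then we recover the $A$-orbit of $(s,\rho)$ from the $B$-module
$e_k M_{y,\sigma,r,\rho}$. By \eqref{eq:param} this determines the class of the parameter.
\end{proof}

The bijection is canonical, since the standard modules do not depend on the numbering of the
orbits.

\begin{cor}\label{cor:sets}
Part \textup{(c)} of Theorem \ref{thm:main} holds.
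\end{cor}
\begin{proof}
By \eqref{eq:param} the map $(y,\sigma,\rho) \mapsto (y,\sigma_0,\rho)$ is a bijection from the
classes of parameters for $r$ to those for 0, and by definition it preserves relevance. Putting
$x = \sigma_0 + y$ gives the first set.

Every relevant class contains a triple $(y,\sigma_0,\rho)$ with
$\Psi_{Z_G (\sigma_0)}(y,\rho) = [\tau]_{Z_G (\sigma_0)}$. Then $L$ centralizes $\sigma_0$, so
$\sigma_0 \in \mf t$. Up to $Z_G (\sigma_0)$-conjugacy, $(y,\rho)$ is the same as a pair
$(\cC',\cF)$. Suppose that $g \in G$ carries one such triple $(\sigma_0,\cC',\cF)$ to another.
Then $g^{-1} \tau g$ is $Z_G (\sigma_0)$-conjugate to $\tau$, so we can replace $g$ by an
element of $g Z_G (\sigma_0)$ that stabilizes $\tau$. Thus on these triples conjugacy under $G$,
under $N_G (M)$ and under $N_G (\tau)$ are the same relation. Finally $M \subset Z_G (\sigma_0)$
acts trivially on them.
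\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
In \cite{AMS2} the standard modules are first defined for the subgroup
$G' = G^\circ N_G (\tau)$, which has the same Hecke algebra, and the parameters are then induced
to $G$. This gives the same modules. Indeed, the open and closed subset $\cP_y \cap G'/P$ defines
a direct summand $E'$ of $E_{y,\sigma,r}$, the standard module for $G'$. Its $A_s$-translates
span a direct summand induced from $A'_s = \pi_0 (Z_{G'}(\sigma,y))$. So if $\rho'$ occurs in
$\rho |_{A'_s}$, then $\Hom_{A'_s}(\rho',E')$ is a direct summand of $E_{y,\sigma,r,\rho}$. The
latter is indecomposable by Theorem \ref{thm:class}.a, so the two agree whenever the former is
nonzero.
\end{rem}

\subsection{Representations annihilated by $\br$} \
\label{par:zero}

We have $\HH / (\br) = \C [W,\natural] \ltimes S(\mf t^*)$. For this algebra the distinguished
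quotient in \cite[Theorem 3.20.b]{AMS2} is specified by a formula, which we now recover. Let
$\sigma_0 \in \mf t$, $Q = Z_G (\sigma_0)$ and $\Psi_Q (y,\rho) = [\tau]_Q$. Denote the objects
for $Q$ by a superscript. The generalized Springer correspondence for $Q$ attaches to $(y,\rho)$
the irreducible $\C [W_{\sigma_0},\natural]$-module $M^Q_{y,\rho} = \Hom_{A_s}(\rho,V^Q)$.

\begin{prop}\label{prop:zero}
There is an isomorphism
\[
M_{y,\sigma_0,0,\rho} \cong
\ind_{\C [W_{\sigma_0},\natural] \ltimes S(\mf t^*)}^{\C [W,\natural] \ltimes S(\mf t^*)}
\big( M^Q_{y,\rho} \otimes \C_{\sigma_0} \big) .
\]
\end{prop}
\begin{proof}
After conjugating by $W^\circ$ we may assume that $\sigma_0$ is dominant, for the lexicographic
order on $\C = \mathbb R^2$. Then $W_{\sigma_0} = W^\circ_{\sigma_0} \rtimes \cR_{\sigma_0}$, and
$\HH (Q,\tau)$ is the subalgebra of $\HH$ generated by $\bA$ and the $N_w$ with
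$w \in W_{\sigma_0}$.

Consider the decomposition \eqref{eq:loc} of $E_{y,\sigma_0,0}$. The $D$-equivariant class of
$\xi \in \mf t^*$ on $\cP_y^{\sigma'}$ is the sum of $\xi \circ \Ad (g^{-1}) \in \Lie (D)^*$ and
an element of $H^2 (\cP_y^{\sigma'})$. So $\xi - \xi (\sigma')$ acts on the summand of $\sigma'$
with cohomological degree 2, and that summand is the generalized weight space of $\sigma'$. The
summand of $\sigma_0$ is $H_* (\cP_y^Q,\dot\cL) = E^Q_{y,\sigma_0,0}$, embedded by push-forward.
This embedding is $\HH (Q,\tau)$-linear. For $\bA$ and $\cR_{\sigma_0}$ that is functoriality,
and for $W^\circ_{\sigma_0}$ it is the equivariance of the push-forward from a Levi subgroup
\cite[1.16--1.18]{Lus5}, applied to each $K_j$. The sum of the other generalized weight spaces is
an $\HH (Q,\tau)$-stable complement. Hence $E^Q_{y,\sigma_0,0,\rho}$ is a quotient of
$E_{y,\sigma_0,0,\rho}$ as an $\HH (Q,\tau)$-module.

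The space $E^Q_{y,\sigma_0,0,\rho}$ is graded, the $N_w$ preserve the degree, and the
$\xi - \xi (\sigma_0)$ raise it. By the proof of Theorem \ref{thm:class} it is generated by
$M^Q_{y,\rho}$, which lies in a single degree. So $M^Q_{y,\rho}$ is the component of lowest
degree, and $M^Q_{y,\rho} \otimes \C_{\sigma_0}$ is the quotient by the higher degrees. Since $W$
is finite, induction agrees with coinduction, and we get a nonzero map from
$E_{y,\sigma_0,0,\rho}$ to the induced module. That module is irreducible, because different
cosets in $W / W_{\sigma_0}$ contribute different weights. Now apply Theorem \ref{thm:class}.a.
\end{proof}

\begin{rem}
By Theorem \ref{thm:class}.a a standard module is completely reducible only when it is
irreducible. This corrects the assertion of complete reducibility for $r = 0$ in
\cite[Lemmas 3.9 and 3.19]{AMS2}. For example, take $G = \SL_2 (\C)$, $M$ a maximal torus,
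$y = \sigma = 0$ and $r = 0$. Then $E_{0,0,0} = H_* (\mathbb P^1)$, and the root acts as a
nonzero nilpotent operator, the cap product with a Chern class. The top homology is a quotient
of this module but not a direct summand.
\end{rem}

\begin{thebibliography}{AMS2}

\bibitem[AMS1]{AMS1} A.-M. Aubert, A. Moussaoui, M. Solleveld,
``Generalizations of the Springer correspondence and cuspidal Langlands parameters'',
Manuscripta Math. {\bf 157} (2018), 121--192.

\bibitem[AMS2]{AMS2} A.-M. Aubert, A. Moussaoui, M. Solleveld,
``Graded Hecke algebras for disconnected reductive groups'',
arXiv:1607.02713. (Numbering as in the version with the appendix of June 2018.)

\bibitem[BaMo]{BaMo} D. Barbasch, A. Moy,
``A unitarity criterion for $p$-adic groups'',
Invent. Math. {\bf 98} (1989), 19--37.

\bibitem[BeLu]{BeLu} J. Bernstein, V. Lunts,
\emph{Equivariant sheaves and functors}, Lecture Notes in Math. {\bf 1578}, Springer, 1994.

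\bibitem[Ciu]{Ciu} D. Ciubotaru,
``On unitary unipotent representations of $p$-adic groups and affine Hecke algebras with unequal
parameters'', Represent. Theory {\bf 12} (2008), 453--498.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson,
``Equivariant cohomology, Koszul duality, and the localization theorem'',
Invent. Math. {\bf 131} (1998), 25--83.

\bibitem[Gre]{Gre} J.A. Green,
\emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. {\bf 830}, Springer, 1980.

\bibitem[Gun]{Gun} S. Gunningham,
``A derived decomposition for equivariant $D$-modules'', arXiv:1705.04297.

\bibitem[JMW]{JMW} D. Juteau, C. Mautner, G. Williamson,
``Parity sheaves'', J. Amer. Math. Soc. {\bf 27} (2014), 1169--1212.

\bibitem[Kat]{Kat} S. Kato,
``An algebraic study of extension algebras'', Amer. J. Math. {\bf 139} (2017), 567--615.

\bibitem[KoXi]{KoXi} S. Koenig, C. Xi,
``Affine cellular algebras'', Adv. Math. {\bf 229} (2012), 139--182.

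\bibitem[Lus1]{Lus1} G. Lusztig,
``Intersection cohomology complexes on a reductive group'',
Invent. Math. {\bf 75} (1984), 205--272.

\bibitem[Lus2]{Lus2} G. Lusztig,
``Character sheaves V'', Adv. Math. {\bf 61} (1986), 103--155.

\bibitem[Lus3]{Lus3} G. Lusztig,
``Cuspidal local systems and graded Hecke algebras I'',
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 67} (1988), 145--202.

\bibitem[Lus4]{Lus4} G. Lusztig,
``Cuspidal local systems and graded Hecke algebras II'', pp. 217--275 in:
\emph{Representations of groups}, CMS Conf. Proc. {\bf 16}, Amer. Math. Soc., 1995.

\bibitem[Lus5]{Lus5} G. Lusztig,
``Cuspidal local systems and graded Hecke algebras III'',
Represent. Theory {\bf 6} (2002), 202--242.

\bibitem[McN]{McN} P.J. McNamara,
``Representation theory of geometric extension algebras'', arXiv:1701.07949.

\bibitem[RiRu]{RiRu} L. Rider, A. Russell,
``Perverse sheaves on the nilpotent cone and Lusztig's generalized Springer correspondence'',
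arXiv:1409.7132.

\bibitem[Sol1]{Sol1} M. Solleveld,
``Graded Hecke algebras and equivariant constructible sheaves on the nilpotent cone'',
arXiv:2205.07490.

\bibitem[Sol2]{Sol2} M. Solleveld,
``Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan--Lusztig conjecture'',
arXiv:2106.03196.

\end{thebibliography}

\end{document}
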